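\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{observation}[lemma]{Observation}
\def\R{\mathbb{R}}
\def\calK{\mathcal{K}}
\def\calU{\mathcal{U}}
\def\tO{\widetilde{O}}
\def\eps{\varepsilon}

\title{Improved Algorithms for Two-Center Problems\\ with Arbitrary Convex Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two-center problems in which each of $n$ sites has its own cost function. We require only that the function be continuous and semi-algebraic of constant complexity, with compact convex sublevel sets. The decision version asks whether two points can pierce $n$ convex sets. For every fixed dimension $d\ge 2$, we give an exact algorithm of $O(n^{d-c})$ expected time for a constant $c>0$. To our knowledge, no exponent below $d$ was known for this problem in any such dimension. In the plane, we obtain $O(n^{3/2+\eps})$ expected time, even for the bichromatic problem on pairs of sites. The planar bound improves to $O(n^{4/3+\eps})$ for a common norm and for weighted Euclidean distances. For the latter, we show that a smaller exponent would improve the exponent for a variant of Hopcroft's problem.
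\end{abstract}

\section{Introduction}

A \emph{site} in $\R^d$ is a continuous function $\phi:\R^d\to\R$ whose graph is semi-algebraic of constant complexity and whose sublevel sets $\{z:\phi(z)\le r\}$ are compact and convex. The value $\phi(z)$ is the cost of serving the site from $z$. Given $n$ sites, the \emph{convex two-center problem} is to place two centers and assign each site to one of them so that the largest cost is minimized. In the \emph{bichromatic} version, we are given $n$ pairs of sites, and the two sites of each pair must be assigned to different centers.

The classical problems have $\phi(z)=\|z-p\|_2$. Our setting also allows multiplicative and additive weights, a different norm for every site, and distances to segments, triangles, or ellipses. Its decision version is the \emph{two-piercing problem}: given $n$ convex sets, are there two points such that every set contains one of them?

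Previously, the general approach was to try the $O(n^d)$ combinatorially different positions of one center. The published algorithms that avoid this rely on special shapes, such as congruent disks in the plane. We show that convexity is enough. Our algorithms are exact and Las Vegas, and they need no general position assumption.
\begin{enumerate}
\item For every fixed $d\ge2$, we solve the convex two-center problem in $O(n^{d-c})$ expected time, where $c>0$ depends only on $d$ and the complexity of a site (Theorem~\ref{thm:high}).
\item In the plane, we solve both the problem and its bichromatic version in $O(n^{3/2+\eps})$ expected time for any $\eps>0$. The time is $O(n^{4/3+\eps})$ for weighted Euclidean distances, for polygonal sublevel sets, and for a common norm (Theorem~\ref{thm:plane}).
\item We reduce the following variant of Hopcroft's problem to the weighted Euclidean case: given $n$ points and $n$ lines, is there a line through none of the points (Theorem~\ref{thm:hard})? We know of no algorithm for it with exponent below $4/3$; see~\cite{CZ} for Hopcroft's problem.
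\end{enumerate}
The constant $c$ is small, and we treat the bichromatic version only in the plane. The third result is a reduction, not an unconditional lower bound.

\paragraph{Related Work.}
For unweighted points in the Euclidean plane, Sharir~\cite{Sharir} gave the first near-linear two-center algorithm. After several improvements, e.g.,~\cite{Chan,Eppstein}, Cho, Oh, Wang, and Xue~\cite{COWX} reached the optimal $O(n\log n)$ time. Near-linear piercing algorithms also exist for some classes of polygons with fixed edge directions~\cite{KN}.

Other planar versions have been slower. For disks of different radii, Ahn et al.~\cite{Ahn} gave near-quadratic algorithms, which Kang, Choi, and Ahn~\cite{KCA} improved to $O(n^2\log^2n/\log\log n)$ expected time. For strictly convex norms, there is a quadratic decision algorithm~\cite{MMS}. Arkin et al.~\cite{Arkin} introduced the bichromatic problem for unweighted Euclidean distances and solved it in $O(n^3\log^2n)$ time. Wang and Xue~\cite{WX} reduced this to $O(n^2\log^2n)$. In $\R^3$, the best published bound we know for the Euclidean two-center problem is $O(n^3\log^5n)$~\cite{ABS}, and the problem is 3SUM-hard~\cite{Blank}.

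We borrow several ideas. Lemma~\ref{lem:poly} is a form of Lov\'asz's bound on color-critical hypergraphs~\cite{Lovasz}, with the polynomial proof used for sparsifying constraint systems~\cite{JP}. For graphs, it is closely related to the spanning tree method for clustering by diameter~\cite{ABKY}. We combine it with Clarkson--Shor sampling~\cite{CS}. In the plane, we use the characterization of bichromatic covers in~\cite{WX}, and our overlapping case resembles the boundary scans of~\cite{Eppstein,Sharir,WX}.

\paragraph{Outline.}
Section~\ref{sec:pre} collects notation and standard tools. Section~\ref{sec:high} treats arbitrary dimension, Section~\ref{sec:plane} treats the plane, and Section~\ref{sec:hard} gives the reduction.

\section{Preliminaries}\label{sec:pre}

We use the real RAM with roots of constant-degree polynomials. Thus a first-order question of constant size about $O(1)$ sites takes constant time. The notation $\tO$ hides polylogarithmic factors.

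Let $r^*$ be the optimal cost; it is attained by compactness. The \emph{decision problem} is to determine whether a given $r$ satisfies $r\ge r^*$. Let $\calK$ be the family of the sets $\{\phi\le r\}$, one for each site. We assume that none is empty, since otherwise $r<r^*$. In the bichromatic version, let $\calU=\bigcap(K\cup K')$, taken over the pairs $(K,K')$. In the ordinary version, let $\calU=\R^d$. A pair of centers is \emph{feasible} if it admits an assignment of cost at most $r$. For $I\subseteq\calK$, let $C_I=\bigcap_{K\in I}K$. The first part of the following observation appears for disks in~\cite{WX}.

\begin{observation}\label{obs:feasible}
A pair $(a,b)$ is feasible if and only if $\{a,b\}$ pierces $\calK$ and $a,b\in\calU$. If a feasible pair exists, then there are nonempty $I,J$ with $I\cup J=\calK$ such that $C_I\times C_J$ is nonempty and consists of feasible pairs.
\end{observation}
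\begin{proof}
The conditions are clearly necessary, and sufficient in the ordinary version. Suppose they hold, and consider a pair $(K,K')$ with, say, $a\in K$. If $b\in K'$, we are done. Otherwise $b\in K$ because $b\in\calU$, and $a\in K'$ because $K'$ is pierced.

For the second part, let $I$ and $J$ consist of the sets containing $a$ and $b$, respectively. If one center lies in no set, first move it to the other.
\end{proof}

Our decision algorithms depend on $r$ only through \emph{tests}, which are first-order questions of constant size about $r$ and $O(1)$ numbers independent of $r$. A constructed object is represented by the $O(1)$ sites that define it. A \emph{round} is a batch of tests that are all specified before any is answered.

\begin{lemma}[Megiddo~\cite{Megiddo}]\label{lem:param}
If the decision problem is solvable in polynomial expected time $T$ and an expected $\tO(1)$ rounds, then an optimal solution can be found in $\tO(T)$ expected time.
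\end{lemma}
\begin{proof}
Maintain an interval $(r_1,r_2]$ containing $r^*$, and simulate the algorithm for all $r\in(r_1,r_2)$ at once. A test changes its outcome at $O(1)$ values of $r$. In each round, binary search among these values, using independent runs of the decision algorithm, until none is left in $(r_1,r_2)$. In the end the answer is constant on $(r_1,r_2)$. It is negative because $r^*>r_1$. Hence $r^*=r_2$, and one more run gives the centers.
\end{proof}

The lower envelope of $M$ univariate semi-algebraic functions of constant complexity has $\tO(M)$ pieces~\cite{SA}. Divide and conquer computes it in $\tO(M)$ time. This takes $\tO(1)$ rounds if lists are merged by simultaneous binary searches, and the same holds for sorting.

A \emph{region} is a semi-algebraic set of constant complexity. It \emph{crosses} a set if it meets but does not contain that set.

\begin{lemma}[Cuttings~\cite{CEGS,HW}]\label{lem:cut}
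Let $q$ and $t\ge2$ be constants. Given $M$ regions in $\R^q$, decompose the arrangement of a random sample of $O(t\log t)$ of them into $O(1)$ cells of constant complexity. With probability at least $1/2$, every cell is crossed by at most $M/t$ regions. For $q=2$, vertical decomposition gives $O(t^2\log^2t)$ cells.
\end{lemma}

Cells of all dimensions are included, so the cells partition $\R^q$. A sample can be checked in $O(M)$ time and $O(1)$ rounds, and we resample until it is good.

\paragraph{Remark.}
Apply Lemma~\ref{lem:cut} with $t=2$, and recurse in each cell on the regions crossing it. In $M^{O(1)}$ expected time, this gives a tree of depth $O(\log M)$ and size $M^{O(1)}$. The leaf reached by a point determines which regions contain the point. We call this a \emph{location tree}.

\section{The Algorithm in Any Dimension}\label{sec:high}

In this section $d\ge2$ and $\calU=\R^d$. We begin with an overview. One center can be taken to be a \emph{vertex} defined by at most $d$ sets. There may be $\Theta(n^d)$ vertices, but only $O(n^{d-1})$ of them can be the lexicographically smaller point of a piercing pair. Applying this bound to a small random subfamily shows that the subfamily already rules out most vertices. Location trees let us list the others without visiting the discarded ones. We then filter the list with larger and larger samples.

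\subsection{Reducing to Hypergraph Coloring}

Let $\prec$ be the lexicographic order on $\R^d$. For nonempty $B\subseteq\calK$ with $C_B\ne\emptyset$, let $v(B)$ be the largest point of $C_B$. Every such $B$ has a subfamily of at most $d$ sets with the same point. This follows from Helly's theorem applied to $B$ together with the convex set $\{z:z\succ v(B)\}$. The points $v(B)$ are the \emph{vertices}.

An \emph{edge} is a subfamily $B$ of exactly $d$ sets with $C_B\neq\emptyset$. We order the edges by $v(B)$, breaking ties by the indices of their sets. An edge $B$ defines a coloring $\chi_B$ of $\calK$: a set is red if it contains $v(B)$ and blue otherwise. Given a set $E$ of edges and $R\subseteq\calK$, we say that $B\in E$ \emph{survives} $R$ if no earlier edge of $E$ contained in $R\cup B$ is monochromatic under $\chi_B$.

\begin{lemma}\label{lem:poly}
At most $\sum_{j<d}\binom{|R|}{j}$ edges of $E$ are contained in $R$ and survive $R$.
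\end{lemma}
\begin{proof}
Let $B_1,\dots,B_t$ be these edges in order. Introduce a variable $z_K$ for each $K\in R$, and let
\[
P_i=\prod_{K\in B_i}z_K-\prod_{K\in B_i}(z_K-1).
\]
The leading terms cancel, so $P_i$ is multilinear of degree less than $d$. Encode red by $1$ and blue by $0$. Then $P_i(\chi_{B_i})=1$. For $j<i$, the edge $B_j$ has both colors under $\chi_{B_i}$, so $P_j(\chi_{B_i})=0$. Hence the $P_i$ are linearly independent in a space of dimension $\sum_{j<d}\binom{|R|}{j}$.
\end{proof}

A \emph{$\pi$-sample} contains each set of $\calK$ independently with probability $\pi$.

\begin{lemma}\label{lem:sample}
For $\pi\ge1/n$, the expected number of edges of $E$ that survive a $\pi$-sample is $O(n^{d-1}/\pi)$.
\end{lemma}
\begin{proof}
Whether $B$ survives $R$ depends only on $R\setminus B$. It is therefore independent of the event $B\subseteq R$, which has probability $\pi^d$. By Lemma~\ref{lem:poly}, the expectation is at most $\pi^{-d}\sum_{j<d}\binom nj\pi^j\le d\,n^{d-1}/\pi$.
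\end{proof}

A point $p$ \emph{passes} $R$ if some point $q\succeq p$ lies in all sets of $R$ that miss $p$. If $p$ passes $\calK$, then it passes every subfamily, and $\{p,q\}$ pierces $\calK$.

\begin{lemma}\label{lem:pass}
\textup{(1)} If $\calK$ can be pierced by two points, then some vertex passes $\calK$.
\textup{(2)} If $p$ passes $R$ and $B$ is the first edge of $E$ with $v(B)=p$, then $B$ survives $R$.
\end{lemma}
\begin{proof}
For (1), take $I,J$ from Observation~\ref{obs:feasible}, with $v(I)\preceq v(J)$. Every set missing $v(I)$ belongs to $J$ and thus contains $v(J)$.

For (2), let $B'\subseteq R\cup B$ be an earlier edge of $E$, so $v(B')\prec p$. If $B'$ were red, then $p\in C_{B'}$. If $B'$ were blue, then $B'\subseteq R$, and $C_{B'}$ would contain a point $q\succeq p$. Both contradict $v(B')\prec p$.
\end{proof}

\subsection{Finding a Vertex That Passes}

Let $\tau=\lceil n^\gamma\rceil$ for a constant $\gamma>0$. The exponents in the factors $\tau^{O(1)}$ below do not depend on $\gamma$, so we can choose $\gamma$ to make all these factors $O(\sqrt n)$. Let $\pi_i=\min\{1,2^i\tau^{d+2}/n\}$. We encode a site by $O(1)$ real parameters, including its index.

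\begin{lemma}\label{lem:list}
In $\tO(n^d/\tau)$ expected time and $\tO(1)$ rounds, we can compute a set $V_0$ of vertices, of expected size $O(n^{d-1}/\pi_0)$, that contains every vertex passing $\calK$.
\end{lemma}
\begin{proof}
Let $E$ be the set of all edges, and draw a $\pi_0$-sample $R$. We resample until $|R|\le2\tau^{d+2}$, which at most doubles the bound in Lemma~\ref{lem:sample}.

Partition $\calK$ into $O(n/\tau)$ groups of size at most $\tau$, and fix a group $X$. Regard $r$ and the parameters of a $(d-1)$-tuple $T$ of sites as a variable point in a space of constant dimension. For $K\in X$, let $B=T\cup\{K\}$. Whether $B$ is an edge that survives $R$ is determined by the following predicates:
\begin{itemize}
\item $B$ is an edge;
\item $v(B)\in L$, for each $L\in R$;
\item $B'$ is an edge earlier than $B$, for each $d$-subset $B'$ of $R\cup B$.
\end{itemize}
Over all $K\in X$, these define $\tau^{O(1)}$ regions. Build their location tree, and store at each leaf the list of those $K$ that give a surviving edge. The trees do not depend on the value of $r$, and together they take $n\tau^{O(1)}=O(n^{3/2})$ expected time.

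Now query every tree with every $(d-1)$-tuple. This lists all surviving edges in $\tO(n^d/\tau)$ time plus the size of the output. Let $V_0$ consist of their vertices and the $O(n^{d-1})$ vertices defined by fewer than $d$ sets, with duplicates removed by sorting. Lemmas~\ref{lem:sample} and~\ref{lem:pass}(2) give the two properties of $V_0$.
\end{proof}

\begin{lemma}\label{lem:test}
A family $R\subseteq\calK$ can be preprocessed in $O(n^{3/2})$ expected time so that deciding whether a vertex $p$ passes $R$ takes $\tO(|R|/\tau+\tau^{d+1})$ expected time. Polynomially many vertices can be handled together in an expected $\tO(1)$ rounds.
\end{lemma}
\begin{proof}
Compute a box containing all sets of $\calK$. Partition $R$ into $O(1+|R|/\tau)$ groups of size at most $\tau$. For a group $X$, let $Q_X(p)$ be the intersection of the box and the sets of $X$ that miss $p$. A location tree in the space of triples $(p,q,r)$ decides whether $q\in Q_X(p)$ in $O(\log n)$ time.

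It suffices to find the largest point of the box that lies in all the convex sets $Q_X(p)$, if there is one, and compare it with $p$. This is an LP-type problem of constant dimension with one constraint per group. Clarkson's reweighting algorithm~\cite{Clarkson,GW} solves such a problem in $O(\log n)$ successful iterations, where each iteration succeeds with probability at least $1/2$. An iteration solves the problem for $O(1)$ constraints and tests the resulting point against all constraints.

Here $O(1)$ constraints involve $O(\tau)$ sets. We solve their problem in $O(\tau^{d+1})$ time and $\tO(1)$ rounds by trying all subfamilies of size at most $d$. Testing the resulting point takes one query per group.
\end{proof}

For $i=1,2,\dots$, draw an independent $\pi_i$-sample, and let $V_i$ consist of the vertices of $V_{i-1}$ that pass it. Stop after the step with $\pi_i=1$. By Lemmas~\ref{lem:pass}(1) and~\ref{lem:list}, the last set is nonempty if and only if $r\ge r^*$.

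To bound $|V_i|$, apply Lemma~\ref{lem:sample} with $E$ the set of all edges. By Lemma~\ref{lem:pass}(2), each point of $V_i$ is either the vertex of a surviving edge or is defined by fewer than $d$ sets. Thus the expected size of $V_i$ is $O(n^{d-1}/\pi_i)$. Since $n\pi_i\ge\tau^{d+2}$, step $i$ takes expected time
\[
\tO\left(n^{3/2}+\frac{n^{d-1}}{\pi_{i-1}}\cdot\frac{n\pi_i}{\tau}\right)=\tO(n^d/\tau).
\]
There are $O(\log n)$ steps, so Lemma~\ref{lem:param} gives the following for any $c<\gamma$.

\begin{theorem}\label{thm:high}
For every fixed $d\ge2$ and every fixed bound on the complexity of a site, there is a constant $c>0$ such that the convex two-center problem on $n$ sites in $\R^d$ can be solved in $O(n^{d-c})$ expected time.
\end{theorem}

\section{The Planar Algorithm}\label{sec:plane}

We now treat the ordinary and bichromatic versions together, for $d=2$. The segment joining two feasible centers meets every set of $\calK$. Using this fact, we compute $\tO(n)$ candidate centers in near-linear time. We then arrange the candidates into lists on which the partner of a given center can be found by binary search.

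The only expensive operation is the \emph{miss query}. It has two types:
\begin{itemize}
\item given $p$ and $q$, find a set of $\calK$ containing neither, if one exists;
\item given $p$, find an input pair $(K,K')$ with $p\notin K\cup K'$, if one exists.
\end{itemize}
By Observation~\ref{obs:feasible}, three such queries decide whether a pair of centers is feasible. Section~\ref{sec:miss} shows how to answer them in batches.

The boundaries of the sets contain $O(n)$ maximal line segments. After a shear $(x,y)\mapsto(x+jy,y)$ with a suitable integer $j=O(n)$, none of these is vertical. (Miss queries are answered in the original coordinates.) Each $K\in\calK$ then consists of the points with $g_K(x)\le y\le f_K(x)$, for $x$ in a closed interval. On this interval, $f_K$ is concave, $g_K$ is convex, both are continuous, and they agree at the ends. Outside it, set $f_K=-\infty$ and $g_K=+\infty$.

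For a concave $F$ and a convex $G$, let $e(F,G)$ be the point $(x,F(x))$, where $x$ is the largest value with $G(x)\le F(x)$. We ignore $e(F,G)$ whenever it is undefined.

\begin{lemma}\label{lem:exit}
Let $F$ be the minimum of $O(\log n)$ concave functions and $G$ the maximum of $O(\log n)$ convex functions. Suppose each function is stored as a sorted list of $\tO(n)$ pieces of constant complexity. Then $e(F,G)$ can be computed in $\tO(1)$ time.
\end{lemma}
\begin{proof}
Consider an $x$ at which both functions are finite. If $G(x)\le F(x)$, the answer is at or to the right of $x$. Otherwise, by concavity, it can only be to the right if $F-G$ increases just after $x$, and only to the left if it does not. Thus a binary search in each list leaves one relevant piece. We finish by examining all pairs of remaining pieces.
\end{proof}

Assume that $r\ge r^*$, and take $I,J$ from Observation~\ref{obs:feasible}. We are in the \emph{overlapping case} if a vertical line meets both $C_I$ and $C_J$, and in the \emph{separated case} otherwise. We run the procedures for both cases. They report only pairs that have been verified to be feasible.

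\subsection{The Overlapping Case}

Compute $F=\min_Kf_K$ and $G=\max_Kg_K$. For $x$ in their common domain, let $a(x)=(x,F(x))$ and $b(x)=(x,G(x))$.

\begin{lemma}\label{lem:overlap}
In the overlapping case, $(a(x),b(x))$ is feasible for some $x$ that is the abscissa of a point $e(F,g_K)$ or $e(f_K,G)$ with $K\in\calK$.
\end{lemma}
\begin{proof}
Let the vertical line at $x$ meet both $C_I$ and $C_J$. If the two slices intersect, then $a(x)$ and $b(x)$ lie in all sets. Otherwise, say the slice of $C_I$ is the lower one. Its top is then $a(x)$, and the bottom of the other slice is $b(x)$. In either situation, $a(x)\in C_I$ and $b(x)\in C_J$.

The values of $x$ with this property form the intersection of the closed intervals $\{g_K\le F\}$ for $K\in I$ and $\{G\le f_K\}$ for $K\in J$. Take its right endpoint.
\end{proof}

So this case takes $\tO(n)$ time and one batch of $O(n)$ miss queries.

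\subsection{The Separated Case}

Say $C_I$ is strictly to the left of $C_J$. Let $a=(x_a,y_a)$ be a rightmost point of $C_I$, let $b$ be a leftmost point of $C_J$, and let $m$ be the slope of the segment $ab$. The pair $(a,b)$ is feasible.

Let $\rho(p,\mu)$ be the rightward ray from $p$ with slope $\mu$. Let $K^\downarrow=\{y\le f_K(x)\}$ and $K^\uparrow=\{y\ge g_K(x)\}$. Define $Z^+(\mu)$ (resp., $Z^-(\mu)$) as the set of points $p$ such that $\rho(p,\mu)$ meets every $K^\downarrow$ (resp., $K^\uparrow$). As $\mu$ increases, $Z^+(\mu)$ shrinks and $Z^-(\mu)$ grows. A ray meeting both $K^\downarrow$ and $K^\uparrow$ meets $K$. Hence $Z(\mu)=Z^+(\mu)\cap Z^-(\mu)$ consists of the points whose ray meets every set. In particular, $a\in Z(m)$.

We first build a data structure for these regions. Let $h_K(\mu)=\max_{(x,y)\in K}(y-\mu x)$, and let $W(K,\mu)$ be the set of points $p$ such that $\rho(p,\mu)$ meets $K^\downarrow$. This is the sum of $K$ and the cone spanned by $(0,-1)$ and $(-1,-\mu)$. It is therefore the intersection of the halfplanes $y\le\nu x+h_K(\nu)$ over all $\nu\le\mu$.

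Let $m_1<\dots<m_N$ consist of $0$, the slopes of all boundary segments, the breakpoints of $\min_Kh_K$, and the breakpoints of the symmetric envelope $\max_K\min_{(x,y)\in K}(y-\mu x)$. Then $N=\tO(n)$. Put $m_0=-\infty$ and $m_{N+1}=+\infty$. Let $L_k$ and $L'_k$ attain the first and second envelope, respectively, on $[m_k,m_{k+1}]$. For $\mu$ in this interval, the halfplane description gives
\begin{equation}\label{eq:prefix}
Z^+(\mu)=W(L_0,m_1)\cap\dots\cap W(L_{k-1},m_k)\cap W(L_k,\mu).
\end{equation}
We store the regions $W(L_{k-1},m_k)$ at the leaves of a balanced tree. At each node, we store the lower envelope of the upper boundaries in its subtree. Then the upper boundary $F_k$ of $Z^+(m_k)$ is the minimum of $O(\log n)$ stored functions. A symmetric tree represents the lower boundary $G_k$ of $Z^-(m_k)$. The construction takes $\tO(n)$ time, and membership in $Z^+(\mu)$ or $Z^-(\mu)$ can then be decided in $\tO(1)$ time.

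\subsubsection{Computing the Candidates}

Since $a\in Z(m)$, every set extends at least as far right as $x_a$. If some set ends at $x_a$, then $a$ is the rightmost point of any set whose right end is leftmost. We take this point as one candidate, and assume from now on that all sets extend beyond $x_a$.

Let $K\in I$ attain $\min_{L\in I}f_L$ just to the right of $x_a$, and let $K'\in I$ attain $\max_{L\in I}g_L$ there. Because $a$ is rightmost in $C_I$,
\[
f_K(x_a)=g_{K'}(x_a)=y_a,\qquad f_K(x)<g_{K'}(x)\quad\text{for all }x>x_a.
\]
Let $\alpha$ and $\beta$ be the right derivatives of $f_K$ and $g_{K'}$ at $x_a$. Then $-\infty<\alpha\le\beta<+\infty$.

Call a concave $F$ an \emph{upper substitute} if $F(x_a)=y_a$ and $F\le f_K$ just to the right of $x_a$. Call a convex $G$ a \emph{lower substitute} if $G(x_a)=y_a$ and $G\ge g_{K'}$ there. For any two such functions, the concavity of $F-G$ implies $e(F,G)=a$.

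\begin{lemma}\label{lem:subst}
If $\alpha\le m$, $m_k\le m$, and $\alpha<m_{k+1}$, then $F_k$ or $f_{L_k}$ is an upper substitute. If $\beta\ge m$, $m_{k+1}\ge m$, and $\beta>m_k$, then $G_{k+1}$ or $g_{L'_k}$ is a lower substitute.
\end{lemma}
\begin{proof}
By symmetry, it suffices to prove the first statement. Suppose $\alpha\le m_k$. We have $a\in Z^+(m)\subseteq Z^+(m_k)$, so $F_k(x_a)\ge y_a$. A ray of slope $m_k$ that starts strictly above $f_K$, at an abscissa at least $x_a$, stays strictly above it. Hence $F_k\le f_K$ on $[x_a,\infty)$, and $F_k$ is an upper substitute.

Now suppose $m_k<\alpha<m_{k+1}$, and let $L=L_k$. The line of slope $\alpha$ through $a$ supports $K$, and $a\in Z^+(\alpha)$. Thus $h_K(\alpha)=y_a-\alpha x_a\le h_L(\alpha)$. Since $h_L\le h_K$ near $\alpha$, the function $h_K-h_L$ has a local minimum of value zero at $\alpha$.

No boundary segment has slope $\alpha$. So $K$ and $L$ each touch the line at one point, and the derivatives of $h_K$ and $h_L$ at $\alpha$ are the negated abscissas of these points. The derivatives agree, which gives $f_L(x_a)=y_a$. For $x$ slightly larger than $x_a$, the right derivative $\mu$ of $f_K$ at $x$ lies in $(m_k,\alpha]$. Therefore
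\[
f_L(x)\le\mu x+h_L(\mu)\le\mu x+h_K(\mu)=f_K(x).\qedhere
\]
\end{proof}

When $m\ge\beta$, the appropriate index $k$ can be recovered from $K'$ alone.

\begin{lemma}\label{lem:index}
Suppose $m\ge\beta$. For $1\le k\le N$, let $p_k$ be the leftmost point at which a line of slope $m_k$ supports $K'$ from below. Then $m_k\le\beta$ if and only if $p_k\in Z^+(m_k)$.
\end{lemma}
\begin{proof}
If $m_k\le\beta$, then $p_k$ is not to the right of $a$, and $a$ lies on or above $\rho(p_k,m_k)$. As $m\ge m_k$, so does all of $\rho(a,m)$. The latter ray meets every set, and hence $p_k\in Z^+(m_k)$.

If $m_k>\beta$, then $p_k$ is strictly to the right of $a$, and thus strictly above $f_K$. Since $m_k>\alpha$, the ray $\rho(p_k,m_k)$ misses $K^\downarrow$.
\end{proof}

\begin{lemma}\label{lem:cand}
In $\tO(n)$ time, we can compute sets $A$ and $A'$ of $\tO(n)$ points with $a\in A$ and $b\in A'$.
\end{lemma}
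\begin{proof}
Besides the candidate already mentioned, we generate candidates for three cases.
\begin{enumerate}
\item Suppose $\alpha<m<\beta$. For an index $k$ with $m\in[m_k,m_{k+1}]$, both parts of Lemma~\ref{lem:subst} apply. So for every $k$, we take the four points $e(F,G)$ with $F\in\{F_k,f_{L_k}\}$ and $G\in\{G_{k+1},g_{L'_k}\}$.
\item Suppose $m\ge\beta$. Given $K'$, Lemma~\ref{lem:index} lets us find by binary search the largest $k\ge0$ with $m_k\le\beta$. By Lemma~\ref{lem:subst}, $a$ is $e(F_k,g_{K'})$ or $e(f_{L_k},g_{K'})$. We run this search with every set in the role of $K'$ and take the resulting points.
\item The case $m\le\alpha$ is symmetric to the second.
\end{enumerate}
Each candidate takes $\tO(1)$ time by Lemma~\ref{lem:exit}. Reflecting the input in the $y$-axis gives $A'$.
\end{proof}

\subsubsection{Searching for a Feasible Pair}

For $p\in A$, let $\Theta(p)=\{\mu:p\in Z(\mu)\}$. This is a closed interval, possibly empty or unbounded. By~\eqref{eq:prefix}, its upper end is found by a binary search over $k$ followed by a computation involving only $L_k$. The lower end is symmetric. For $q\in A'$, define $\Theta'(q)$ in the same way with leftward rays. We have $m\in\Theta(a)\cap\Theta'(b)$.

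A point $p$ is \emph{$\mu$-tight} if $\rho(p,\mu)\cap Z(\mu)=\{p\}$. As $Z(\mu)$ is convex, this can be checked in $\tO(1)$ time from the stored pieces at and just to the right of $p$. The point $a$ is $\mu$-tight for every $\mu\in\Theta(a)$. Indeed, suppose a later point $p$ of $\rho(a,\mu)$ were in $Z(\mu)$. Each set of $I$ would contain both $a$ and a point of $\rho(p,\mu)$, and hence $p$. This contradicts the choice of $a$.

\begin{lemma}\label{lem:binary}
Let $p_1,\dots,p_l$ be distinct $\mu$-tight points, sorted by $y-\mu x$. Given a point $q$, we can find a $p_i$ such that $\{p_i,q\}$ pierces $\calK$, if there is one, using $O(\log l+1)$ time and miss queries.
\end{lemma}
\begin{proof}
Let $\xi(t)$ be the largest abscissa of $Z(\mu)$ on the line $y=\mu x+t$. The function $\xi$ is concave, and $p_j=(\xi(t_j),\mu\xi(t_j)+t_j)$ for some $t_1<\dots<t_l$.

Query $q$ together with the middle point $p_i$. If no set misses both, we are done. Otherwise, we obtain such a set $L$, and any solution $p_j$ must lie in $L$. Take an affine function $\psi$ that vanishes at $p_i$ and is positive on $L$. Since $\rho(p_i,\mu)$ meets $L$, the function $\psi$ increases in direction $(1,\mu)$. Hence $\psi(p_j)=c_1\xi(t_j)+c_2t_j+c_3$ with $c_1>0$, which is concave in $t_j$.

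If $i>1$ and $\psi(p_{i-1})>0$, then $\psi(p_j)\le0$ for all $j\ge i$. Otherwise, $\psi(p_j)\le0$ for all $j\le i$. In both cases we discard half of the list and repeat.
\end{proof}

We first remove from $A$ and $A'$ the points outside $\calU$, using one batch of miss queries. Next, we build a segment tree whose leaves are $0$ and all finite endpoints of the intervals $\Theta(p)$ and $\Theta'(q)$. The leaves in each interval are represented by $O(\log n)$ \emph{canonical nodes}. For each node $w$, fix a leaf value $\mu_w$ below it. Let $A_w$ be the sorted list of the $\mu_w$-tight points of $A$ that have $w$ as a canonical node.

For each $q\in A'$, we apply Lemma~\ref{lem:binary} to $q$ and $A_w$ whenever $w$ is a canonical node of $q$ or an ancestor of one. There are $O(\log n)$ such nodes per point. We then do the same with the roles of $A$ and $A'$ exchanged.

Since $\Theta(a)$ and $\Theta'(b)$ intersect, they share a leaf. So $a$ and $b$ have canonical nodes on a common root-to-leaf path. Say the higher of the two, $w$, belongs to $a$. Then $a\in A_w$, and the search with $q=b$ succeeds. The pair it returns pierces $\calK$ and lies in $\calU$, so it is feasible.

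All $\tO(n)$ searches can advance simultaneously. The remaining work consists of envelope constructions, sorting, and independent computations of length $\tO(1)$. Together with Lemma~\ref{lem:overlap}, this proves the following.

\begin{lemma}\label{lem:reduce}
The planar decision problem, ordinary or bichromatic, can be solved in $\tO(n)$ time and $\tO(1)$ rounds, plus $O(\log n)$ batches of $\tO(n)$ miss queries.
\end{lemma}

\subsection{Answering the Miss Queries}\label{sec:miss}

A \emph{biclique cover} of a relation writes it as a union of products $X_j\times Y_j$. Its size is $\sum_j(|X_j|+|Y_j|)$. The next lemma is standard; we include the construction to account for the rounds.

\begin{lemma}\label{lem:biclique}
Consider a semi-algebraic relation of constant complexity between $X\subset\R^2$ and $Y\subset\R^s$, where $|X|,|Y|\le M$ and $s$ is constant. A biclique cover can be constructed in $O(M^{3/2+\eps})$ expected time and an expected $\tO(1)$ rounds. If $s=2$, the time is $O(M^{4/3+\eps})$.
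\end{lemma}
\begin{proof}
Each element of $Y$ defines a planar region. Apply Lemma~\ref{lem:cut} with a large constant $t$. For each cell, output the product of the points in it and the regions containing it, and recurse on these points and the regions crossing it.

For general $s$, first split $Y$ into $O(\sqrt M)$ groups of size at most $\sqrt M$. For one group, level $i$ of the recursion has total size $O(M+(Ct\log^2t)^i\sqrt M)$, where $C$ is independent of $t$. The depth is at most $1+\log_t\sqrt M$, so the group costs $O(M^{1+\eps})$.

For $s=2$, instead split the points in each cell into parts of size $O(M/t^2)$. Perform the next step with the roles of $X$ and $Y$ exchanged. Two steps produce $O(t^4\log^4t)$ subproblems of size $O(M/t^3)$, which gives the bound.

In both cases, we handle all subproblems of a level simultaneously. This needs an expected $O(\log M)$ resamplings per level.
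\end{proof}

Both types of miss query have the following form. We are given a list of pairs of sets $(K_i,K'_i)$. For each query $(p,q)$, we seek an $i$ with $p\notin K_i$ and $q\notin K'_i$. In the first type $K_i=K'_i$, and in the second $p=q$.

Compute a biclique cover of the relation $p\notin K_i$. For each biclique, compute the envelopes $\min_if_{K'_i}$ and $\max_ig_{K'_i}$ of its sets. For each of its queries, a binary search then finds a set $K'_i$ missing $q$, if there is one. The time is within a polylogarithmic factor of the size of the cover. So a batch of $\tO(n)$ queries takes $O(n^{3/2+\eps})$ expected time. In three cases, we can use Lemma~\ref{lem:biclique} with $s=2$.
\begin{itemize}
\item For a common norm, the sets are translates of one body, and each has two parameters.
\item For polygons, $p\notin K_i$ means that $p$ violates one of $O(1)$ linear inequalities. After scaling a nonzero coefficient to $\pm1$, these inequalities fall into $O(1)$ classes with two parameters each.
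\item For a disk $K$ with center $o$ and radius $\varrho$, let $\omega_K(z)=\|z-o\|^2-\varrho^2$. We seek an $i$ with $\min\{\omega_{K_i}(p),\omega_{K'_i}(q)\}>0$. The difference $\omega_{K_i}(p)-\omega_{K'_i}(q)$ is affine in the center of $K_i$ for the first type, with coefficients depending only on the query. For the second type it is affine in $p$, with coefficients depending only on $i$. We cover the relations ``the difference is positive'' and ``the difference is nonpositive'' instead. Within each biclique, only one of the two membership conditions needs checking, and the envelopes do this as before.
\end{itemize}
Combining these bounds with Lemmas~\ref{lem:reduce} and~\ref{lem:param} gives our planar result.

\begin{theorem}\label{thm:plane}
In the plane, the convex two-center problem and its bichromatic version can be solved in $O(n^{3/2+\eps})$ expected time for any $\eps>0$. The expected time is $O(n^{4/3+\eps})$ if all sublevel sets are disks, if all are polygons, or if the sites are distances to points in a common norm.
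\end{theorem}

\paragraph{Remark.}
Agarwal, Ezra, and Sharir~\cite{AES} construct a biclique cover for $M$ points and $M$ planar regions with $s\ge2$ parameters in $O(M^{(7s-6)/(5s-4)+\eps})$ expected time. Since $(7s-6)/(5s-4)<7/5$, Lemma~\ref{lem:reduce} solves the decision problem, and hence two-piercing of planar convex sets of constant complexity, in $O(n^{7/5})$ expected time.

\section{The Hardness Result}\label{sec:hard}

We now show that weights alone make the two-center problem at least as hard as the following one.

\medskip\noindent
\textbf{The empty line problem.} Given $n$ points $(X_i,Y_i)$ and $n$ lines $X+P_kY=Q_k$, all with integer data, decide whether some line contains none of the points.

\begin{theorem}\label{thm:hard}
An instance of the empty line problem can be transformed in $O(n\log n)$ time into $5n+2$ disks that can be pierced by two points if and only if the answer is yes. Consequently, for $0<\eps<1/3$, an $O(n^{4/3-\eps})$-time algorithm for the weighted Euclidean two-center problem would give one for the empty line problem.
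\end{theorem}
\begin{proof}
We represent each line by a pair of centers and each point by a disk. Further disks force a piercing pair to represent a line.

Let $M\ge1$ bound the absolute values of the data, and let $P'_k=P_k+k/(4nM)$. Point $i$ lies on line $k$ if and only if $|X_i+P'_kY_i-Q_k|<1/2$. Let $\sigma=\kappa/(nM^3)$ for a small absolute constant $\kappa>0$, and define
\[
m_k=\sigma P'_k,\qquad u_k=(1,m_k),\qquad o_i=(\sigma^2X_i,\sigma Y_i),\qquad s_k^\pm=\sigma^2(Q_k\pm1/2).
\]
The slopes $m_k$ differ pairwise by at least $\delta=\sigma/(4nM)$. Renumber the lines so that these slopes increase. Let $\lambda_k,\lambda'_k>0$ solve
\[
\lambda_k^2\|u_k\|^2+2\lambda_ks_k^-=1,\qquad \lambda_k'^2\|u_k\|^2-2\lambda'_ks_k^+=1.
\]
Both are $1+O(\sigma^2M^2)$, and so are within $\delta/100$ of $1$ when $\kappa$ is small. Put $a_k=-\lambda_ku_k$ and $b_k=\lambda'_ku_k$. We use three kinds of disks.

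First, for each point, take $D_i=\{z:\|z\|^2-2\langle z,o_i\rangle\le1\}$. Substitution shows that $D_i$ misses both $a_k$ and $b_k$ if and only if $s_k^-<\langle u_k,o_i\rangle<s_k^+$. This holds exactly when point $i$ lies on line $k$.

Second, take the two disks of radius $1/10$ centered at $(\pm1,0)$.

Third, let $m_k^+<m_{k+1}^-$ trisect $[m_k,m_{k+1}]$, and put $m_1^-=-1/2$ and $m_n^+=1/2$. For $z=(x,y)$, write $z[\mu]=y-\mu x$. Then $a_k[\mu]=\lambda_k(\mu-m_k)$ and $b_k[\mu]=\lambda'_k(m_k-\mu)$. For each $k$ and $\mu\in\{m_k^-,m_k^+\}$, consider the two halfplanes
\begin{equation}\label{eq:pins}
z[\mu]\ge\max\{a_k[\mu],b_k[\mu]\},\qquad z[\mu]\le\min\{a_k[\mu],b_k[\mu]\}.
\end{equation}
Each has $a_k$ or $b_k$ on its boundary. Take the disk of radius $25/\delta$ that lies in the halfplane and touches its boundary at that point. For $l\ne k$, we have $|\mu-m_k|+\delta/3\le|\mu-m_l|\le1$. So one of $a_l,b_l$ satisfies the inequality with slack at least $\delta/4$, and lies at depth at least $\delta/5$ in the halfplane. Its distance from the touching point is at most $3$. Since $3^2\le2(25/\delta)(\delta/5)$, it lies in the disk.

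Thus every pair $\{a_l,b_l\}$ pierces all disks of the second and third kinds. If line $l$ is empty, this pair also pierces every $D_i$.

Conversely, let $\{a,b\}$ pierce all the disks, with $a$ in the left small disk and $b$ in the right one. The slope $m$ of $ab$ lies in $(-1/2,1/2)$, and $a[\mu]-b[\mu]$ has the sign of $\mu-m$. Each halfplane in~\eqref{eq:pins} contains $a$ or $b$.

Suppose $m\in[m_k^+,m_{k+1}^-]$, and let $w$ be the length of this interval. Then~\eqref{eq:pins} forces $a[m_k^+]\le-0.9w$ and $a[m_{k+1}^-]\ge0.9w$. So the abscissa of $a$ is at most $-1.8$, which is impossible.

Hence $m\in[m_k^-,m_k^+]$ for some $k$. Now~\eqref{eq:pins} gives $a[m_k^+]\ge a_k[m_k^+]$ and $a[m_k^-]\le a_k[m_k^-]$. Writing $a-a_k=(x,y)$, we obtain $x\le0$ and $|y|\le|x|/2$. Since $a_k-o_i$ is within $1/10$ of $(-1,0)$, we have $\langle a-a_k,a_k-o_i\rangle\ge0$. Therefore $\|a-o_i\|\ge\|a_k-o_i\|$ for all $i$. The same holds for $b$ and $b_k$. So $\{a_k,b_k\}$ pierces every $D_i$, and line $k$ is empty.

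Finally, give the center of each disk a weight equal to the reciprocal of its radius. The weighted two-center cost is at most $1$ if and only if two points pierce the disks.
\end{proof}

\end{document}
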